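\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}

\begin{document}

\title{An Exact Criterion for the Difference Method in Mediation Analysis of Censored Survival Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fulcher, Tchetgen Tchetgen and Williams argued that, under an accelerated failure time (AFT) model, censoring generally makes the difference estimator of an indirect effect inconsistent unless the error distribution is collapsible over the mediator. They did not determine the exceptions. We prove an exact criterion: when the total effect is nonzero, the estimator is consistent under every independent censoring distribution if and only if the error is collapsible. Otherwise its asymptotic bias takes both signs as the censoring distribution varies, and the same is true for left truncation and current status data. For Weibull, log-normal and log-logistic outcomes we go further. Without covariates, and for any mediator error of finite variance, a noncollapsible model gives an inconsistent estimator at every length of follow-up outside a discrete set. This remains true with covariates for almost all values of their coefficients. The discrete set need not be empty, even for a Weibull outcome and a normal mediator. In that model, however, we show that moderate total effects are attenuated at every length of follow-up. Finally, we show that the usual product estimator is itself inconsistent under left truncation.
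\end{abstract}

\section*{Background}
In an AFT model with a linear mediator model and no interaction, the product and difference methods target the same indirect effect.$^{1,2}$ Gelfand et al.$^{3}$ saw in simulations that the two estimators separate under censoring. Fulcher, Tchetgen Tchetgen and Williams$^{4}$ traced this to the model that omits the mediator. Its error is a convolution, which usually lies outside the family being fitted. Holding the scale parameter fixed, they wrote the expected score as an integral and argued that this integral is generally nonzero. They concluded that misspecification, censoring and a non-null effect together imply inconsistency. Their argument does not show that the integral is nonzero for any given model, and it does not describe the exceptional cases.

Later studies have compared mediation methods by simulation,$^{5,6}$ or have emphasized that the AFT \emph{coefficient} is collapsible and proposed flexible error distributions for estimating it.$^{7,8}$ Wang$^{9}$ states that the two methods are equivalent whether or not there is censoring. This holds for the parameters, but we will see that it fails for the usual estimators. Outside mediation analysis, it is known that slopes in a misspecified location-scale model are consistent without censoring,$^{10}$ and the bias has been studied for particular misspecified censored models.$^{11-13}$ We know of no earlier necessary and sufficient condition for consistency, or of a result that locates the exceptions.

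This paper supplies both, with the scale parameter estimated as it is in practice. The strongest conceivable statement would be that a noncollapsible model with a non-null effect is biased under \emph{every} nontrivial censoring distribution. We show that this is false for every regular noncollapsible model. What is true is that collapsibility is necessary and sufficient for consistency under all censoring distributions. For the three standard outcome distributions it is already necessary for consistency over any interval of follow-up times, however short. All proofs are in the appendix.

\subsection*{Notation and Assumptions}
Let $A$ be a binary exposure, $M$ a mediator, $T$ an event time, and $Z$ a bounded, possibly empty, vector of covariates. Put $X=(1,A,Z^T)^T$ and assume that $E(XX^T)$ is nonsingular. Following Fulcher et al.,$^4$ suppose that
\begin{align}
\log T&=\beta_0+\beta_aA+\beta_mM+\beta_z^TZ+\sigma\varepsilon,\label{full}\\
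M&=\alpha_0+\alpha_aA+\alpha_z^TZ+\xi,\label{med}
\end{align}
where $X,\xi,\varepsilon$ are independent and $E\xi=0$. Under their no-confounding assumptions the natural indirect effect is $\alpha_a\beta_m$. The error $\varepsilon$ has known density $f$, survival function $S$ and hazard $h=f/S$, and we write $\psi=-f'/f$. Substitution gives
\begin{equation}
\log T=\eta+W,\qquad \eta=\beta_0^*+\tau_aA+\gamma^TZ,\qquad W=\sigma\varepsilon+\beta_m\xi,
\end{equation}
where $\tau_a=\beta_a+\alpha_a\beta_m$ is the total effect and $\gamma=\beta_z+\beta_m\alpha_z$. The model is \emph{collapsible} if $W$ has the law of $m+s\varepsilon$ for some $m$ and some $s>0$.

The difference method fits the reduced form model
\begin{equation}
\log T=b^TX+s\varepsilon\label{red}
\end{equation}
by maximum likelihood and reports $\widehat b_A-\widehat\beta_a$. Censoring and truncation times are independent of $(X,M,T)$. A \emph{censoring law} is a distribution on $(0,\infty]$ for a right-censoring time $C$. Model (\ref{full}) is correctly specified, so as usual we take its estimates to be consistent. The asymptotic bias of the difference method is then
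\[
B=b_A^*-\tau_a,
\]
where $(b^*,s^*)$ maximizes the expected log likelihood of (\ref{red}).$^{14}$

We work in two settings. The first allows a general $f$ under the following regularity condition, which concerns only uncensored data.

\medskip\noindent\textbf{(R)} The density $f$ is positive, bounded and twice continuously differentiable, and $h$ is not constant on any interval. The function $E\{\log k+\log f(kW-a)\}$ has a well-separated maximum at a point $(k_0,a_0)$, with negative definite Hessian. For $(k,a)$ near this point and $z=kW-a$, the quantity $|\log f(z)|+(1+|W|)|\psi(z)|+(1+W^2)|\psi'(z)|$ has an integrable envelope.

\medskip\noindent In the second setting, which we call \emph{standard}, $T$ is Weibull, log-normal or log-logistic given $(X,M)$, and $\xi$ has finite variance. We sometimes add:

\medskip\noindent\textbf{(M)} If the outcome is Weibull, then $E\exp(u\beta_m\xi)<\infty$ for all $u>0$.

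\medskip\noindent A standard model satisfying (M) also satisfies (R).

\subsection*{Equivalence of the Product and Difference Method}
Let $R=k_0W-a_0$ have survival function $Q$, and let $\widetilde A$ be the residual from the linear projection of $A$ on $(1,Z)$. Define
\[
\Psi(x)=E\{\psi(R);R\le x\}+Q(x)h(x).
\]

\begin{result}\label{r1}
Assume (R) and $\tau_a\neq0$. Then $B=0$ under every censoring law if and only if the model is collapsible.

More precisely, fix one of three schemes: (i) right censoring at time $c$; (ii) left truncation at $c$; (iii) a single examination at $c$, which reveals only whether $T\le c$. Apply it independently to each subject with probability $p$, and observe the other subjects fully. Under scheme (i),
\begin{equation}
B=p\,\frac{E\big[\widetilde A\,\Psi\{k_0(\log c-\eta)-a_0\}\big]}{k_0\,E\psi'(R)\,E\widetilde A^2}+o(p),\label{exp}
\end{equation}
and under scheme (ii) the leading term changes sign. If the model is not collapsible, then for each scheme there are times $c_+$ and $c_-$ such that, for all small $p>0$, we have $B>0$ at $c_+$, $B<0$ at $c_-$, and $B=0$ for some mixture of the two.
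\end{result}

The proof uses $\tau_a\ne0$ only to ensure that $E(\widetilde A\mid\eta)$ is not almost surely zero. Some such condition is needed. In a standard model satisfying (M), if $\tau_a=0$ and $E(A\mid Z)$ is affine in $Z$, then $B=0$ under every censoring law (compare Hattori$^{15}$). In a randomized trial with such a model, therefore, \emph{the difference method is consistent under all censoring laws exactly when $\tau_a=0$ or the model is collapsible}.

The censoring laws in Result \ref{r1} are artificial, and they leave open what happens in an ordinary study that ends at a fixed time. Write $B(c)$ for the bias when everyone is censored at $c\in(0,\infty)$. If the model is collapsible, then $B(c)=0$ for all $c$. Our main result is a strong converse.

\begin{result}\label{r2}
Consider a standard model that is not collapsible and has $\tau_a\ne0$.
\begin{enumerate}
\item[(a)] Without covariates, the equation $B(c)=0$ has only finitely many solutions in each compact subinterval of $(0,\infty)$.
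\item[(b)] With covariates, the same holds for every $\gamma$ outside a closed set of Lebesgue measure zero that does not contain $0$. For a Weibull outcome and normal $\xi$, it holds for every $\gamma$.
\item[(c)] Under (M), for every $\gamma$, the censoring laws with $B\neq0$ form an open and dense set in the topology of weak convergence.
\end{enumerate}
\end{result}

Parts (a) and (b) require nothing of the mediator error beyond finite variance. It may be discrete, skewed or heavy tailed. Note also that $B$ depends on $\beta_a$ and $\alpha_a$ only through $\tau_a$. The results therefore apply when $\alpha_a=0$ and $\beta_a\neq0$, in which case the difference method reports mediation although there is none.

\section*{Applications}
We now apply these results to specific models, assuming throughout that $\beta_m\xi$ is not constant. The first task is to list the collapsible models. The distributions that appear are known: the Weibull case is due to Hougaard,$^{16}$ and the logistic case to Wang and Louis.$^{17}$ What Results \ref{r1} and \ref{r2} add is that no other mediator distribution makes the difference method valid.

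\begin{result}\label{r3}
A standard model is collapsible if and only if, for some $s>\sigma$ and up to an additive constant, $\beta_m\xi$ is distributed as follows.
\begin{itemize}
\item Log-normal outcome: normal with variance $s^2-\sigma^2$.
\item Weibull outcome: as $-\sigma\log P$, where $P$ is positive stable of index $\sigma/s$.
\item Log-logistic outcome: as the bridge distribution with characteristic function\\ $s\sinh(\pi\sigma u)/\{\sigma\sinh(\pi su)\}$.
\end{itemize}
For arbitrary $f$ and normal $\xi$, the model is collapsible if and only if $\varepsilon$ is normal.
\end{result}

Next consider a Weibull outcome with a normal mediator, the noncollapsible example of Fulcher et al.$^4$ Here we can determine the direction of the bias. Attenuation from an omitted covariate is familiar in the Cox model,$^{18}$ where the marginal and conditional effects differ. In the AFT model those effects coincide, and the direction depends on the size of the effect and the length of follow-up.

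\begin{result}\label{r4}
Suppose that the outcome is Weibull, $\xi$ is normal, there are no covariates, and $t=|\tau_a|/\sigma>0$. Let $\pi_1$ be the probability of the longer-lived exposure group, and let $\pi_0=1-\pi_1$. When everyone is censored at $c$, the ratio $b_A^*/\tau_a$ is positive, and:
\begin{enumerate}
\item[(a)] $b_A^*/\tau_a<1$ for all sufficiently large $c$.
\item[(b)] If $(t-1)e^t\le\pi_1/\pi_0$, and in particular if $t\le1$, then $b_A^*/\tau_a<1$ for every $c$.
\item[(c)] If $t(\pi_0e^{2t}+\pi_1)>2(e^t-1)(\pi_0e^t+\pi_1)$, then $b_A^*/\tau_a>1$ for all sufficiently small $c$, and $B(c)=0$ for some $c$.
\end{enumerate}
\end{result}

The variance of the mediator appears in neither condition. With equal groups, (b) covers $t\le1.27$, and (c) reads $t>2\tanh t$, which covers $t\ge1.92$. Parts (a) and (b) agree in direction with the underestimation reported by Gelfand et al.$^3$ Part (c) shows that the exceptional set in Result \ref{r2} cannot be removed. Indeed, the Weibull simulation of Fulcher et al.$^4$ has equal groups and $t=0.68/0.25=2.72$. For that very model there is a follow-up time at which the difference method is exactly consistent.

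Finally, Fulcher et al.$^4$ state that the product method remains consistent under truncation. This needs a qualification, because truncation also selects on the mediator.

\begin{result}\label{r5}
Consider a standard model with no covariates and $\tau_a\ne0$, in which everyone is left truncated at a time $c>0$. If $\alpha_a$ is estimated by least squares in the truncated sample, then the product estimator has a nonzero asymptotic bias, of sign opposite to $\tau_a$.
\end{result}

In the normal mediator-normal outcome model with delayed entry, it is thus the difference method that is consistent and the least squares product method that is not.

\section*{Conclusion}
Apart from null total effects, collapsibility of the error distribution is exactly what makes the difference method valid regardless of censoring. Without it, the bias can have either sign and can vanish by coincidence. In standard two-group models such coincidences occur only at isolated follow-up times. Under right censoring, one should therefore use the product method or estimate the total effect without fixing the error distribution.$^{7,19}$ Under truncation, the mediator model must also account for selection.

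Two questions remain open. We do not know whether the null set of coefficients in Result \ref{r2}(b) is always empty, although part (c) holds for every $\gamma$. We also have not found the exact threshold for attenuation at all follow-up times, which lies between the two conditions in Result \ref{r4}.

\section*{References}
{\small
\begin{enumerate}\itemsep0pt
\item VanderWeele TJ. Causal mediation analysis with survival data. \emph{Epidemiology} 2011;22:582--585.
\item Tein JY, MacKinnon DP. Estimating mediated effects with survival data. In: \emph{New Developments in Psychometrics}. Springer; 2003:405--412.
\item Gelfand LA, MacKinnon DP, DeRubeis RJ, Baraldi AN. Mediation analysis with survival outcomes: accelerated failure time vs.\ proportional hazards models. \emph{Front Psychol} 2016;7:423.
\item Fulcher IR, Tchetgen Tchetgen EJ, Williams PL. Mediation analysis for censored survival data under an accelerated failure time model. \emph{Epidemiology} 2017;28:660--666. arXiv:1608.04958.
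\item Burgos Ochoa L, Rijnhart JJM, Penninx BW, et al. Performance of methods to conduct mediation analysis with time-to-event outcomes. \emph{Stat Neerl} 2020;74:72--91.
\item Denz R, Timmesfeld N. Causal mediation analysis with a time-dependent mediator, time-dependent confounders and a time-to-event outcome: revisiting the difference method. arXiv:2608.13094.
\item Crowther MJ, Royston P, Clements M. A flexible parametric accelerated failure time model. arXiv:2006.06807.
\item Bifenzi A, Jacqmin-Gadda H. Built-in selection bias in proportional hazards models with omitted covariates: simulation evidence and alternative approaches. arXiv:2606.19982.
\item Wang K. Direct effect and indirect effect on an outcome under nonlinear modeling. \emph{Int J Biostat} 2020;16:20190158.
\item Gould A, Lawless JF. Consistency and efficiency of regression coefficient estimates in location-scale models. \emph{Biometrika} 1988;75:535--540.
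\item Arabmazar A, Schmidt P. An investigation of the robustness of the Tobit estimator to non-normality. \emph{Econometrica} 1982;50:1055--1063.
\item Ridder G, Verbakel W. On the estimation of the proportional hazards model in the presence of unobserved heterogeneity. Report AE 17/84, University of Amsterdam; 1984.
\item Hutton JL, Monaghan PF. Choice of parametric accelerated life and proportional hazards models for survival data: asymptotic results. \emph{Lifetime Data Anal} 2002;8:375--393.
\item White H. Maximum likelihood estimation of misspecified models. \emph{Econometrica} 1982;50:1--25.
\item Hattori S. Testing the no-treatment effect based on a possibly misspecified accelerated failure time model. \emph{Stat Probab Lett} 2012;82:371--377.
\item Hougaard P. Survival models for heterogeneous populations derived from stable distributions. \emph{Biometrika} 1986;73:387--396.
\item Wang Z, Louis TA. Matching conditional and marginal shapes in binary random intercept models using a bridge distribution function. \emph{Biometrika} 2003;90:765--775.
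\item Struthers CA, Kalbfleisch JD. Misspecified proportional hazard models. \emph{Biometrika} 1986;73:363--369.
\item Tsiatis AA. Estimating regression parameters using linear rank tests for censored data. \emph{Ann Stat} 1990;18:354--372.
\item Pratt JW. Concavity of the log likelihood. \emph{J Am Stat Assoc} 1981;76:103--106.
\item Andersen PK, Gill RD. Cox's regression model for counting processes: a large sample study. \emph{Ann Stat} 1982;10:1100--1120 (Appendix II).
\end{enumerate}}

\newpage
\section*{Appendix: Proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\noindent\textbf{The expected log likelihood and its scores:}
Replacing $T$ by a positive power of $T$ multiplies $B$ by that power, and a constant can be moved from $W$ into the intercept. We may therefore replace $W$ by any increasing affine function $R$ of it, keeping the names $\eta$ and $\tau_a$ for the rescaled quantities. Unless stated otherwise, $R=k_0W-a_0$. Its survival function is $Q$, and its density $g$ is positive, bounded and continuous. We write $\lesssim$ for an inequality that holds up to a constant factor.

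Put $k=1/s$, let $a$ be $k$ times the difference between $b$ and the coefficient vector of $\eta$, and let $\theta=(k,a)$. The standardized residual is then $kR-a^TX$, and $B=a_A/k$. For scalar $a$ define
\[
L(k,a;x)=\int_{-\infty}^x\{\log k+\log f(kr-a)\}g(r)\,dr+Q(x)\log S(kx-a).
\]
Under a censoring law $G$, the expected log likelihood is $\ell_G(\theta)=E\,L(k,a^TX;\log C-\eta)$, up to a constant. The scores $U=\partial_aL$ and $V=\partial_kL$ are
\begin{align*}
U(k,a;x)&=E\{\psi(kR-a);R\le x\}+Q(x)h(kx-a),\\
V(k,a;x)&=E\{1/k-R\psi(kR-a);R\le x\}-xQ(x)h(kx-a).
\end{align*}
Thus $\Psi=U(1,0;\cdot)$, and we put $\Phi=V(1,0;\cdot)$. Let $d=h'/h=h-\psi$. Differentiation gives
\begin{equation}
\partial_xU(k,a;x)=k\,h'(z)Q(x)-d(z)g(x),\qquad z=kx-a,\label{D}
\end{equation}
and, where $d\ne0$ in the second formula,
\begin{equation}
\Psi'=d\,(Qh-g),\qquad \Phi'=-\kappa\Psi',\qquad\kappa(x)=x+1/d(x).\label{PP}
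\end{equation}

Assume (R). Without censoring, the expected log likelihood is $\ell_\infty(\theta)=E\,L(k,a^TX;\infty)$, and it is maximized at $\theta_0=(1,0)$. Since $X$ is bounded and $E(XX^T)$ is nonsingular, there is $\delta>0$ such that $P(|u^TX|>\delta)>\delta$ for all unit vectors $u$. Hence this maximum is well separated and has negative definite Hessian. The score equations at $\theta_0$ are $E\psi(R)=0$ and $E\{R\psi(R)\}=1$.

\bigskip\noindent\textbf{Proof of Result \ref{r1}:}
Suppose first that the model is collapsible, so that $Q=S$. By the information inequality, $\theta_0$ maximizes $\ell_G$. Any other maximizer must satisfy $S(kx-a^TX)=S(x)$ on a half-line for almost every $X$, which forces $\theta=\theta_0$. Hence $B=0$.

\emph{The expansion.} Under each scheme the expected log likelihood is proportional to $(1-p)\ell_\infty+p\ell_1$, where $\ell_1$ is the contribution of the affected subjects. For truncation,
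\[
\ell_1(\theta)=E\big[\log k+\log f(kR-a^TX)-\log S\{k(y-\eta)-a^TX\};\,R>y-\eta\big],\qquad y=\log c.
\]
In all three cases $\ell_1$ is twice continuously differentiable near $\theta_0$. It is also bounded above globally, by the information inequality and the boundedness of $g$ and $\eta$. For small $p$, therefore, the supremum is attained only in a small ball around $\theta_0$, on which the criterion is strictly concave. The maximizer $\theta(p)$ is unique, and the implicit function theorem gives $-\nabla^2\ell_\infty(\theta_0)\theta'(0)=\nabla\ell_1(\theta_0)$. The rows of this equation that correspond to $a$ read
\begin{equation}
E\psi'(R)\,E(XX^T)\,a'(0)-E\{R\psi'(R)\}\,E(X)\,k'(0)=E\{X\Psi_*(y-\eta)\}.\label{lin}
\end{equation}
Here $\Psi_*=\Psi$ for scheme (i). For scheme (ii), $\Psi_*(x)=E\{\psi(R);R>x\}-Q(x)h(x)=-\Psi(x)$. For scheme (iii),
\[
\Psi_*=Qh-\frac{(1-Q)f}{1-S}=\frac{f\,(Q-S)}{S(1-S)}.
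\]
Now $\widetilde A$ is a linear combination of the entries of $X$, and it is orthogonal to $1$ and $Z$. Taking this combination of the rows of (\ref{lin}) gives
\[
a_A'(0)=\frac{K(y)}{E\psi'(R)\,E\widetilde A^2},\qquad K(y)=E\{\widetilde A\,\Psi_*(y-\eta)\}.
\]
The denominator is positive by (R). Undoing the rescaling yields (\ref{exp}).

\emph{Integrability of $\Psi_*$.} Both $S(r)$ and $1-S(r)$ are at least $\delta\inf_{|u|\le\delta}f(r+u)$. By the envelope condition, the two integrals
\[
\int Qh=E\{-\log S(R)\},\qquad\int\frac{(1-Q)f}{1-S}=E[-\log\{1-S(R)\}]
\]
are finite. This settles scheme (iii). For the other schemes, $|\Psi-Qh|$ is at most $E\{|\psi(R)|;R\le x\}$ for $x<0$ and at most $E\{|\psi(R)|;R>x\}$ for $x>0$. Its integral is thus at most $E|R\psi(R)|<\infty$.

\emph{Both signs occur.} Suppose that the model is not collapsible. Then $\Psi_*\not\equiv0$. This is clear for scheme (iii). For the others, $\Psi\equiv0$ and (\ref{PP}) would give $g=Qh$ on the dense set where $d\ne0$, hence everywhere, and so $Q=S$.

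The function $K$ is continuous and integrable. Its Fourier transform is that of $\Psi_*$ multiplied by $E(\widetilde Ae^{iu\eta})$. This factor is an entire function of $u$, and its derivative at $0$ is $i\tau_aE\widetilde A^2\ne0$, so its zeros are isolated. Hence $K\not\equiv0$. On the other hand,
\[
\int K=E(\widetilde A)\int\Psi_*=0.
\]
So $K$ takes both signs, which gives $c_+$ and $c_-$. The bounds on $\ell_1$ are uniform over mixtures of these two times. For fixed small $p$, the maximizer is therefore continuous in the mixing weight, and some weight gives $B=0$. \qed

\bigskip\noindent\textbf{Three facts about standard models:}
The hazards of the three standard errors are as follows.
\begin{itemize}\itemsep0pt
\item Extreme value: $h(z)=e^z$ and $d=1$.
\item Logistic: $h(z)=1/(1+e^{-z})$ and $d(z)=1/(1+e^z)$.
\item Normal: $d(z)=h(z)-z>0$, which lies between two constant multiples of $1/(1+z)$ for $z\ge0$.
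\end{itemize}
In each case $\psi'>0$, $d>0$ and $\log f(z)\le1-|z|$.

\emph{(F1) If (M) holds, or if $G$ has finite support in $(0,\infty)$, then $\ell_G$ has a unique maximizer, and the maximum likelihood estimator converges to it.} The function $\ell_G$ is finite. Since $\log f$ and $\log S$ are concave, it is concave in $\theta$,$^{20}$ and the uncensored observations make it strictly concave. In the finitely supported and uncensored cases they also make its Hessian negative definite. Moreover,
\[
\ell_G(\theta)\le P(T\le C)(1+\log k)-E\{|kR-a^TX|;T\le C\},
\]
and the last expectation is a norm in $\theta$. So the maximum is attained. Pointwise convergence of concave functions implies convergence of their maximizers when the limit has a unique maximizer,$^{21}$ which gives the claim about the estimator. Applied without censoring, this argument also shows that (M) implies (R), the envelope condition being immediate.

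\emph{(F2) Under (M), the maximizer is weakly continuous in $G$.} We have
\[
Q(x)|\log S(kx-a)|\le E\{|\log S(kR-a)|;R>x\}.
\]
Hence $E\,L(k,a^TX;\log c-\eta)$ is bounded and continuous in $c\in(0,\infty]$. Weak convergence of $G$ thus implies pointwise convergence of $\ell_G$, and concavity completes the argument.

\emph{(F3) $L(k,a;x)$ is real analytic for $k>0$ and finite $x$.} Each $f$ extends to a bounded holomorphic function on $|\mathrm{Im}\,z|<1$, so the convolution $g$ is analytic on the real line. Split the integral defining $L$ at a large negative constant. The part over a bounded range is analytic. For the remaining part, $\log f$ extends holomorphically to $\mathrm{Re}\,z<-1$, where it is $O(1+|z|^2)$. That part is therefore holomorphic in $(k,a)$ by dominated convergence. Since $X$ is bounded, (F1) and the analytic implicit function theorem now show that $B(c)$ is jointly analytic in $(c,\gamma)$. Likewise, $B$ is analytic in the weight of a mixture of two finitely supported laws.

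\medskip These facts also prove the remark after Result \ref{r1}. If $\tau_a=0$, then $T$ is independent of $A$ given $Z$. By Jensen's inequality, replacing $A$ by $E(A\mid Z)$ in $a^TX$ does not decrease $\ell_G$. If $E(A\mid Z)$ is affine, the new parameter has $a_A=0$, and uniqueness gives $B=0$.

\bigskip\noindent\textbf{Proof of Result \ref{r2}(a):}
By (F3), it suffices to assume that $B(c)=0$ for all $c$ and to prove collapsibility. Relabel the groups so that $\tau_a>0$, write $t$ for its value on the scale of $R$, and put $\pi_j=P(A=j)$. Then $R$ is censored at some $x_1=x$ in group 1 and at $x_0=x+t$ in group 0, where $x$ ranges over the real line. Since $a_A=0$, both groups have the same fitted parameter $\theta_x=(k_x,a_x)\in\mathbb R^2$. It is continuous in $x$ and satisfies
\begin{equation}
U(\theta_x;x)=U(\theta_x;x+t)=0,\qquad\pi_1V(\theta_x;x)+\pi_0V(\theta_x;x+t)=0.\label{sys}
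\end{equation}
We first show that (\ref{sys}) forces a light right tail, and then that it forces an exact fit.

\emph{Step 1: in the Weibull case, $Q(x)=O(e^{-nx})$ for every $n$.} In this step normalize $R$ by $ER=0$. Put $k=k_x$, $\lambda=e^{-a_x}$, $R_j=\min(R,x_j)$ and $F_j=1-Q(x_j)$. Then (\ref{sys}) says that $\lambda Ee^{kR_j}=F_j$ for $j=0,1$, and that $\pi_0V_0+\pi_1V_1=0$, where
\[
V_j=F_j/k+E(R;R\le x_j)-\lambda E(R_je^{kR_j}).
\]
Fix $x_*\ge0$ with $Q(x_*)<Q(0)/12$, and let $x\ge x_*$. Then $F_j>11/12$ and $\lambda\le1/Q(0)$.

For some $j$ we have $V_j\ge0$. Since $E(R;R\le x_j)\le0$, convexity of the cumulant generating function gives
\[
\log Ee^{kR_j}\le\frac{kE(R_je^{kR_j})}{Ee^{kR_j}}\le1.
\]
Hence $\lambda\ge F_j/e\ge1/3$. Subtracting the two equations $\lambda Ee^{kR_j}=F_j$ now yields
\begin{equation}
\int_x^{x+t}k_xe^{k_xr}Q(r)\,dr\le3P(x<R\le x+t),\qquad x\ge x_*.\label{win}
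\end{equation}

Suppose that $\liminf_{x\to\infty}k_x=0$. Then there are points $y\to\infty$ at which $k=k_y=\min_{[x_*,y]}k_x$ tends to $0$. For $x\in[x_*,y]$, inequality (\ref{win}) remains true with this smaller $k$ in place of $k_x$. Cover $[x_*,y+t]$ by such intervals $[x,x+t]$, using almost every point at most twice. This gives
\[
\int_{x_*}^{y+t}(1+kr)e^{kr}Q(r)\,dr\le6E(1/k+R+t;R>x_*)=6Q(x_*)/k+O(1).
\]
At $x=y$, choose $j$ with $V_j\le0$. Then
\[
\frac{11}{12k}-E|R|\le\lambda E(R_je^{kR_j})\le\frac1{Q(0)}\int_0^{y+t}(1+kr)e^{kr}Q(r)\,dr\le\frac1{2k}+O(1),
\]
which is impossible as $k\to0$. Thus $k_x\ge k_*>0$ for all large $x$, and (\ref{win}) gives $tk_*e^{k_*x}Q(x+t)\le3Q(x)$. So $Q(x+t)/Q(x)\to0$, which proves the claim and shows that (M) holds.

From now on (M) holds in all three cases, and we return to $R=k_0W-a_0$. By (F2), $\theta_x\to\theta_0$ as $x\to\infty$. By (\ref{D}) and (\ref{sys}), with $z=k_xr-a_x$,
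\begin{equation}
\int_x^{x+t}d(z)\{k_xh(z)Q(r)-g(r)\}\,dr=0.\label{win2}
\end{equation}

\emph{Step 2: in the other two cases, $Q(x)=O(e^{-n_0x})$ for some $n_0\in(0,1)$.} For large $x$, on the interval in (\ref{win2}), we have $k_xh(z)\ge h(0)/2$, and the ratio of the largest to the smallest value of $d(z)$ is bounded. Hence $Q(x+t)\lesssim Q(x)-Q(x+t)$, which gives geometric decay.

\emph{Step 3: a contraction.} Let $\Delta(x)=\sup_{y\ge x}|\theta_y-\theta_0|$, and take $x$ large. The point $\theta_x$ maximizes $\pi_1L(\cdot;x)+\pi_0L(\cdot;x+t)$. Near $\theta_0$, the Hessian of this function is negative definite uniformly in $x\geq0$, because it is bounded above by the contribution of the events with $R\le0$. Consequently,
\begin{equation}
\Delta(x)\lesssim\sup_{y\ge x}\{|\Psi(y)|+|\Phi(y)|\}.\label{c1}
\end{equation}
Next, $\Psi(x+t)-\Psi(x)$ is the integral of (\ref{D}) over $[x,x+t]$ at $\theta_0$, and by (\ref{win2}) the same integral vanishes at $\theta_x$. The mean value theorem gives
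\[
|\Psi(x+t)-\Psi(x)|\lesssim\Delta(x)\rho(x),\qquad\rho(x)=xQ(x)\sup\,(|h'|+|h''|+|d'|)(kr-a).
\]
The supremum is over $r\in[x,x+t]$ and over $(k,a)$ on the segment from $\theta_0$ to $\theta_x$. We claim that there are constants $n_1>n_2>0$ with
\[
\rho(x)\lesssim e^{-n_1x},\qquad|\kappa(x)|+|\kappa'(x)|\lesssim e^{n_2x}.
\]
\begin{itemize}\itemsep0pt
\item Extreme value: the supremum is $O(e^{2x})$ and $\kappa=x+1$. By Step 1, we may take $(n_1,n_2)=(1,1/2)$.
\item Normal: since $h'=hd$ and $d'=h'-1$, the supremum, $\kappa$ and $\kappa'$ all grow at most polynomially. By Step 2, we may take $(n_1,n_2)=(n_0/2,n_0/4)$.
\item Logistic: each of $|h'|,|h''|,|d'|$ is at most $e^{-z}$, and eventually $k\ge1-n_0/4$. Also $\kappa=x+1+e^x$. By Step 2, we may take $(n_1,n_2)=(1+n_0/2,1)$.
\end{itemize}
The tail bounds and the uncensored score equations show that $\Psi$ and $\Phi$ vanish at $+\infty$. Summing the increments of $\Psi$ over $x,x+t,x+2t,\dots$ therefore gives $|\Psi(x)|\lesssim\Delta(x)e^{-n_1x}$. By (\ref{PP}) and integration by parts,
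\[
|\Phi(x)|=\Big|\kappa(x)\Psi(x)+\int_x^\infty\kappa'\Psi\Big|\lesssim\Delta(x)e^{-(n_1-n_2)x}.
\]
Inserting these bounds in (\ref{c1}) gives $\Delta(x)\lesssim\Delta(x)e^{-(n_1-n_2)x}$. Thus $\Delta(x)=0$ for all large $x$, and $\Psi$ vanishes on a half-line. By (\ref{PP}), $g=Qh$ on that half-line, and by analyticity $g=Qh$ everywhere. Hence $Q=S$. \qed

\bigskip\noindent\textbf{Proof of Result \ref{r2}(b) and (c):}
When $\gamma=0$, $T$ is independent of $Z$ given $A$. The fit without covariates has mean location score zero in each exposure group. With zero coefficients for $Z$, it therefore also solves the score equations for $Z$. So $B(c)$ is the same as without covariates, and by part (a) it is nonzero at some $c_0$. By (F3), $\gamma\mapsto B(c_0)$ is analytic and nonzero at $0$, so its zero set is closed and has measure zero. For $\gamma$ outside this set, $c\mapsto B(c)$ is analytic and not identically zero. This proves the first claim in (b).

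Now let the outcome be Weibull and $\xi$ normal, let $\gamma$ be arbitrary, and suppose that $B(c)\equiv0$. For some $v>0$, the moment generating function of $R$ is a gamma function times a Gaussian factor, and as $u\to\infty$,
\[
\mathcal M(u)=Ee^{uR}=\exp\{vu^2/2+O(u\log u)\},\qquad\mathcal M(u+1)/\mathcal M(u)\gtrsim e^{vu}.
\]
Let $|\eta|\le\Lambda$, $y=\log c$, and $\zeta(y)=E(e^{2R};R>y-\Lambda)$. For large $y$, censoring changes the first two derivatives of $\ell_\infty$ near $\theta_0$ by $O(\zeta(y))$. Hence the maximizer is $\theta_0+O(\zeta(y))$. Expand the score equations about $\theta_0$, and combine their rows as we did in (\ref{lin}). With $K(y)=E\{\widetilde A\Psi(y-\eta)\}$, this gives
\[
K(y)=E\psi'(R)\,E\widetilde A^2\,a_A+O(\zeta(y)^2)=O(\zeta(y)^2).
\]
Since $K$ is bounded, $|K|\lesssim\zeta^2$ on the whole line. For $y>0$, Markov's inequality gives $\zeta(y)\le\mathcal M(u/2+3)e^{-(u/2+1)(y-\Lambda)}$. Therefore
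\[
\Big|\int e^{uy}K(y)\,dy\Big|\le\exp\{vu^2/4+O(u\log u)\}.
\]
But $\Psi'=e^xQ-g$, so the same integral equals
\[
-E(\widetilde Ae^{u\eta})\,\frac1u\Big\{\frac{\mathcal M(u+1)}{u+1}-\mathcal M(u)\Big\}.
\]
It follows that $E(\widetilde Ae^{u\eta})=O(e^{-vu^2/5})$. By the Phragm\'en--Lindel\"of principle, an entire function of exponential type is identically zero if it is bounded on the imaginary axis and decays faster than every exponential on the positive real axis. Our function has derivative $\tau_aE\widetilde A^2\ne0$ at $0$, a contradiction. This completes (b).

For (c), openness follows from (F2). Laws with finite support in $(0,\infty)$ are dense, so by Result \ref{r1} one of them, say $G_1$, has $B\ne0$. Let $G_0$ be any other such law. Along $(1-w)G_0+wG_1$, the bias is analytic for $w\in(0,1)$ and nonzero near $w=1$. It is therefore nonzero for arbitrarily small $w$, which proves density. \qed

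\bigskip\noindent\textbf{Proof of Result \ref{r3}:}
Let $\varphi$ be the characteristic function of $\varepsilon$. Collapsibility means that
\[
e^{imu}\varphi(su)=\varphi(\sigma u)\,Ee^{iu\beta_m\xi}.
\]
In a standard model, comparing variances gives $s>\sigma$. The function $\varphi(u)$ is $e^{-u^2/2}$, $\Gamma(1+iu)$ or $\pi u/\sinh\pi u$, and none of these has a real zero. So $\beta_m\xi$ must have characteristic function $\varphi(su)/\varphi(\sigma u)$, up to a shift. These ratios are the characteristic functions of the listed laws.$^{16,17}$ In the Weibull case this follows from $EP^{-z}=\Gamma(1+zs/\sigma)/\Gamma(1+z)$.

If $\xi$ is normal and $f$ is arbitrary, the identity becomes $\varphi(u)=e^{im'u-v'u^2}\varphi(\sigma u/s)$ with $v'>0$. The case $s=\sigma$ is impossible by continuity at $0$. If $s<\sigma$, iterating toward $0$ gives $|\varphi(0)|<1$, which is also impossible. So $s>\sigma$, and iteration shows that $\varphi$ is Gaussian. The converse is immediate. \qed

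\bigskip\noindent\textbf{Proof of Result \ref{r4}:}
Label the longer-lived group as group 1. The fitted Weibull rate in a group is $P(T\le c\mid A)/E\{\min(T,c)^k\mid A\}$. This is strictly smaller in group 1, so $b_A^*/\tau_a>0$.

In this proof take $R=W/\sigma=\varepsilon+N$, where $N\sim N(0,v)$ with $v>0$, and let $h_R=g/Q$. The variable $R$ is censored at $x$ in group 1 and at $x+t$ in group 0. Write the fitted hazard of $R$ in group $j$ as $\lambda_jke^{kr}$. Then $b_A^*/\tau_a<1$ if and only if $\lambda_1>\lambda_0$.

\emph{The shape of the true hazard.} We have $Q(r)=E\exp(-e^{r-N})$. Differentiating and tilting the normal density gives
\begin{equation}
g(r)=e^{r+v/2}Q(r+v).\label{delay}
\end{equation}
In particular, $g(r)e^{-r}$ is bounded and decreasing. Also $(\log h_R)'(r)=1-h_R(r+v)+h_R(r)$. This is nonnegative, because $g$ is a convolution of log-concave densities and so has a nondecreasing hazard. Hence $h_R$ grows at most linearly.

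We claim that $\log h_R$ is strictly concave. By (\ref{delay}), it suffices to show that $(\log Q)'''<0$. This derivative is $v^{-3}$ times the third central moment of the density $q\propto e^{-H}$, where $H(u)=e^u+u^2/(2v)-ur/v$. Let $\bar u$ be the mean of $q$. Since $H'''>0$, the function $H(\bar u+y)-H(\bar u-y)$ is strictly convex for $y>0$, and it vanishes at $0$. So $\widetilde q(y)=q(\bar u+y)-q(\bar u-y)$ changes sign at most once on $(0,\infty)$, from positive to negative. As $\int_0^\infty y\widetilde q=0$, it does change sign, at some $y_0$. The third central moment is then $\int_0^\infty y(y^2-y_0^2)\widetilde q<0$, as claimed.

\emph{Part (a).} By (F2), $\lambda_1$ and $k$ have positive limits as $x\to\infty$. For large $x$, therefore, $h_R(r)<\lambda_1ke^{kr}$ on $(x,x+t)$. The integral of $g-\lambda_1ke^{kr}Q$ up to $x$ is zero, so its integral up to $x+t$ is negative. Thus $\lambda_0<\lambda_1$.

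\emph{Part (b).} By (a) and continuity, it suffices to exclude $\lambda_0=\lambda_1=\lambda$. In that case the function $\chi(r)=1-\lambda ke^{kr}/h_R(r)$ is strictly concave. Shift the origin so that $x=0$. The score equations become
\begin{equation}
\int_{-\infty}^0\chi g=0,\qquad\int_0^t\chi g=0,\qquad\int_{-\infty}^0r\chi g+\pi_0\int_0^tr\chi g=0.\label{chi}
\end{equation}
These are homogeneous in $g$, so we may rescale $g$ to have $g(0)=1$. Then $g(r)\le e^r$ for $r>0$. Also $g(-y)=e^{-y}\omega(y)$ for $y>0$, where $\omega$ is bounded and increasing with $\omega(0)=1$.

Define $u$ by $\int_{-\infty}^0(r+u)g=0$. Since $\omega$ is increasing, $u\ge1$. Integration by parts gives
\[
I:=\int_{-\infty}^0(r+u)^2g=\int_0^\infty\{(y-u)^2-2(y-u)\}e^{-y}\omega(y)\,dy=u^2+\int_0^\infty(y-u)^2e^{-y}\,d\omega(y)\ge u^2.
\]
By the hypothesis on $t$,
\begin{equation}
\pi_0\int_0^t(t-r)(r+u)g\le\pi_0u\int_0^t(t-r)(r+1)e^r\,dr=\pi_0u\{(t-1)e^t+1\}\le u\le I.\label{key}
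\end{equation}
Now define $J(r)=r+u_1$ for $r<0$ and $J(r)=-\pi_0(t-r)-u_2$ for $0<r<t$. The integral $\int(r+u)Jg$ does not depend on $u_1$, and by (\ref{key}) it vanishes for some $u_2\ge0$. Then choose $u_1$ so that $\int Jg=0$, which forces $u_1>u$. With these choices, $\int Jg\,l=0$ for every affine function $l$. Moreover, $J$ is positive on $(-u_1,0)$ and negative on the rest of $(-\infty,t)$, apart from the endpoints.

Let $l$ be the affine function that agrees with $\chi$ at $-u_1$ and $0$. By strict concavity, $\chi-l$ has the same sign pattern as $J$. Hence $\int J\chi g=\int J(\chi-l)g>0$. But (\ref{chi}) gives $\int J\chi g=0$, a contradiction.

\emph{Part (c).} Put $r=x+u$, $w=e^x$ and $Q_w(u)=E\exp(-we^{u-N})$. Write the fitted hazard in group $j$ as $we^{v/2}\exp(l_j+ku)$. By (\ref{delay}), $(l_0,l_1,k)$ maximizes
\[
\sum_j\pi_j\int_{-\infty}^{t_j}\{(l_j+ku)e^uQ_{we^v}(u)-e^{l_j+ku}Q_w(u)\}\,du,\qquad t_1=0,\quad t_0=t.
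\]
This function is strictly concave in the parameters and smooth up to $w=0$, where the maximizer is $(0,0,1)$. At $w=0$ we have $\partial_wQ_w(u)=-e^{v/2}e^u$. Differentiating the score equations in $w$ therefore shows that $(l_0,l_1,k-1)$ equals, up to $o(w)$, the constant $-we^{v/2}(e^v-1)$ times the coefficients of a least squares fit. This is the fit of $e^u$ on the two group indicators and $u$, with weight $\pi_je^u$ on $u<t_j$.

Under these weights, group $j$ has mass $\pi_je^{t_j}$. Within it, $u$ has mean $t_j-1$ and variance $1$, while $e^u$ has mean $e^{t_j}/2$ and covariance $e^{t_j}/4$ with $u$. Consequently,
\[
l_1-l_0=we^{v/2}(e^v-1)\Big\{\frac{e^t-1}2-\frac{t(\pi_0e^{2t}+\pi_1)}{4(\pi_0e^t+\pi_1)}\Big\}+o(w).
\]
Under the hypothesis of (c), this is negative for small $w$. Part (a) and continuity then give a zero of $B(c)$. \qed

\bigskip\noindent\textbf{Proof of Result \ref{r5}:}
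On the original scale, put $N=\beta_m\xi$, $\mu(x)=E(N\mid W>x)$ and $x_0=\log c-\beta_0^*$. The least squares slope converges to $E(M\mid A=1,T>c)-E(M\mid A=0,T>c)$. The product estimator therefore has asymptotic bias $\mu(x_0-\tau_a)-\mu(x_0)$.

For $x'>x$, the likelihood ratio of $N$ given $W>x'$ to $N$ given $W>x$ is proportional, at $N=n$, to
\[
S\{(x'-n)/\sigma\}\big/S\{(x-n)/\sigma\}.
\]
This is strictly increasing in $n$, because $h$ is strictly increasing. Since $N$ is not constant, $\mu$ is strictly increasing, and the bias has sign opposite to $\tau_a$. \qed

\end{document}
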